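\documentclass{article}
\usepackage[english]{babel}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\newtheorem{teor}{Theorem}[section]
\newtheorem{lema}[teor]{Lemma}
\newtheorem{prop}[teor]{Proposition}
\newtheorem{cor}[teor]{Corollary}
\newtheorem{rem}[teor]{Remark}
\newtheorem{ejem}[teor]{Example}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\LSU}{\mathcal{L}(\mathcal{S},\mathcal{U})}
\newcommand{\YSU}{\mathcal{Y}(\mathcal{S},\mathcal{U})}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\Soc}{Soc}

\begin{document}

\title{A direct proof of the duality theorem for generalized Koszul algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
{\bf For an $n$-Koszul algebra $\Lambda$ with Yoneda algebra $E$, a theorem of
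Mart\'{\i}nez Villa and Saor\'{\i}n identifies a category of graded
$E$-modules, including those presented in even degrees, with a category of
complexes of graded $\Lambda$-modules. We give a short self-contained proof of
the general form of that theorem, for algebras with relations of degree
$\geq n$, by showing that the modules and the complexes are two descriptions of
the same linear data. No torsion theory or quotient category is needed.}
\end{abstract}

\section{Introduction}

Koszul duality relates the graded derived categories of a Koszul algebra
$\Lambda$ and of its Yoneda algebra $E$ (see \cite{BGS}). It has an abelian
counterpart, which identifies graded $E$-modules with linear complexes of
graded $\Lambda$-modules (cf. \cite{MVS}). For Berger's $n$-Koszul algebras
(\cite{B}) with $n>2$, the picture changes on both sides. The Yoneda algebra
retains only those components of the $n$-homogeneous dual $\Lambda^!$ whose
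degrees lie in $\cU=n\Z\cup(n\Z+1)$ (see \cite{GMMVZ}, \cite{BM}), and the
Koszul complex is obtained by contracting an $n$-complex (see \cite{BDVW}).

Mart\'{\i}nez Villa and Saor\'{\i}n extended the abelian equivalence to this
setting in \cite[Theorem 4.3 and Corollary 4.6]{DT}. Their proof, the only one
known to us, is a chain of three equivalences. It passes through a category of
torsionfree $\Lambda^!$-modules and a category of $n$-complexes, so that both
objects and morphisms have to be extended to the missing degrees. This is done
by means of a torsion theory, its quotient category, and the lifting results of
\cite[Theorem 2.7 and Section 4]{MVS2}.

Our purpose is to prove the same statements (Theorem \ref{main} and Corollary
\ref{yoneda}) while staying in the degrees that actually occur. We use families
of modules indexed by those degrees, with an action of the path algebra, and
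call them systems. Since the gaps between the degrees are shorter than the
relations, a complex of the required shape can be read directly as a system
(Section 2). It comes from an $n$-complex exactly when the ideal defining
$\Lambda^!$ annihilates the system (Section 3). The modules in the theorem are
also such systems, by associativity (Section 4). Thus no morphism is ever
extended to the missing degrees, and for objects any extension will do. The
method also settles the question with which \cite{DT} ends (Remark
\ref{question}).

Several ingredients are borrowed, although we prove all of them. Lemma
\ref{cofree} is standard (cf. \cite[Section 2]{MVS}). The functor $\nu$ of
Section 2, for systems indexed by all the integers, is that of
\cite[Theorem 2.10]{MVS} and \cite[Proposition 2.2]{DT}. The construction of
Section 3 is an explicit form of the usual induction, or left Kan extension,
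from a full subcategory. The map $\xi$ of Section 4 appears in
\cite[Remark 4.4]{DT}, where it describes the equivalence after it has been
established; here it is the starting point. Our treatment of truncated
products, presented modules and regrading follows \cite[Sections 2 and 3]{MVS2}.
The only theorem we quote is the description of the Yoneda algebra, which, as
in \cite{DT}, serves only to pass from the theorem to its corollary.

We now fix the terminology, which agrees with that of \cite{DT}. Let $K$ be a
field, $Q$ a finite quiver, $Q_r$ its set of paths of length $r$ (composed from
left to right) and $R=KQ_0$. Modules are right modules unless stated otherwise,
no finiteness is imposed on them, and $\otimes$ means $\otimes_R$. We fix
integers $n\geq 2$ and $m$, and an algebra $\Lambda=KQ/I$ {\bf with relations
of degree} $\geq n$. This means that $I$ is homogeneous for the path length and
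$I_r=0$ for $r<n$. Put $T=KQ^{op}$, and write $p^o$ for the opposite of a path
$p$. We identify $T_r$ with $\Hom_R(KQ_r,R)$ by letting $p^o$ send $p$ to the
idempotent of its terminus and the other paths to zero. The maps vanishing on
$I_r$ form a subbimodule $I_r^\perp\subseteq T_r$. The {\bf $n$-homogeneous
dual} of $\Lambda$ is
\[
\Lambda^!=T/J,\qquad J=\langle I_n^\perp\rangle ,
\]
and $\bar w$ denotes the class of $w\in T$. Observe that
$I_r^\perp=T_r=\Lambda^!_r$ for $r<n$.

We write $Gr_A$ for the category of graded modules over a graded algebra $A$,
with shifts $Y[t]_i=Y_{t+i}$, and $C(Gr_A)$ for its category of cochain
complexes. For $\cX\subseteq\Z$, a graded module is {\bf generated in} $\cX$ if
its components with degree in $\cX$ generate it. It is {\bf presented in} $\cX$
if it is the cokernel of a morphism between projective graded modules generated
in $\cX$. It is {\bf cogenerated in degree} $j$ if each nonzero graded
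submodule is nonzero in degree $j$. The {\bf graded socle} $\Soc(Y)$ of
$Y\in Gr_\Lambda$ consists of the elements killed by $\Lambda_{>0}$. We call
$Y$ {\bf almost injective} if it is a direct summand of a direct sum of shifts
of $D(\Lambda)=\bigoplus_r\Hom_R(\Lambda_r,R)$.

Finally, put $\cS=m+\cU$, and enumerate this set by $\delta_m(2k)=m+kn$ and
$\delta_m(2k+1)=m+kn+1$. A {\bf linear $n$-complex} is a sequence of morphisms
$d:Y^s\to Y^{s+1}$ ($s\in\Z$) in $Gr_\Lambda$, with $d^n=0$, in which each
$Y^s$ is almost injective and cogenerated in degree $-s$. Its contraction
$H_m(Y)\in C(Gr_\Lambda)$ has $j$-th term $Y^{\delta_m(j)}$ and differentials
alternately $d$ and $d^{n-1}$. A complex isomorphic to such a contraction is
called {\bf $H_m$-liftable}.

\section{Systems versus linear sequences}

We begin with the terms of our complexes. For an $R$-module $M$, let
\[
F(M)=\bigoplus_{r\geq 0}\Hom_R(\Lambda_r,M)\in Gr_\Lambda ,
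\]
with the $r$-th summand in degree $-r$ and action $(fa)(b)=f(ab)$. Thus
$F(M)_0=M$ and $F(R)=D(\Lambda)$.

\begin{lema}\label{cofree}
Let $M$ be an $R$-module, $t\in\Z$ and $r\geq 0$.
\begin{enumerate}
\item For $Y\in Gr_\Lambda$, taking the component of degree $-t$ is a bijection
$\Hom_{Gr_\Lambda}(Y,F(M)[t])\to\Hom_R(Y_{-t},M)$.
\item The map $f\mapsto\sum_{p\in Q_r}f(p)\otimes p^o$ is an isomorphism of
$R$-modules $F(M)_{-r}\cong M\otimes I_r^\perp$, natural in $M$.
\item $F(M)[t]$ is almost injective and cogenerated in degree $-t$, with socle
$M$. Up to isomorphism, every almost injective module cogenerated in degree
$-t$ is of this form.
\end{enumerate}
\end{lema}

\begin{proof}
We may assume $t=0$. In 1, the unique morphism extending $g:Y_0\to M$ sends
$y\in Y_{-r}$ to the map $a\mapsto g(ya)$ on $\Lambda_r$. Assertion 2 is the
isomorphism $\Hom_R(\Lambda_r,M)\cong M\otimes\Hom_R(\Lambda_r,R)$, written in
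the dual bases $(p)$ and $(p^o)$. It holds because $R$ is semisimple and
$\Lambda_r$ is finite dimensional.

By 2, $F$ preserves direct sums. As $M$ is projective, $F(M)$ is therefore
almost injective. For $f\in F(M)_{-r}$ and $a\in\Lambda_r$ we have
$fa=f(a)\in M$, so $F(M)$ is cogenerated in degree $0$, with socle $M$.
Conversely, let $Y$ be a summand of $G=\bigoplus_kF(M_k)[k]$ which is
cogenerated in degree $0$. Then $Y_{>0}=0$, whence
$Y_0\subseteq\Soc(G)_0=M_0$. The composition
$\sigma:F(Y_0)\subseteq G\to Y$ is the identity in degree $0$. By 1, there is
a morphism $\eta:Y\to F(Y_0)$ which is also the identity in degree $0$, and
$\eta\sigma=1$. Since $\Ker\eta$ vanishes in degree $0$, it is zero. Hence
$\eta$ is an isomorphism.
\end{proof}

In the rest of this section $\cX$ is either $\Z$ or $\cS$, and $s^+$ denotes
the successor of $s$ in $\cX$. In both cases $s^+-s<n$ and $s+n\in\cX$.

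A {\bf system} on $\cX$ is a family $X=(X_s)_{s\in\cX}$ of $R$-modules with
arbitrary $R$-linear {\bf structure maps} $X_s\otimes T_{s^+-s}\to X_{s^+}$.
Since $T_i\otimes T_j=T_{i+j}$, iterating these maps gives associative products
\[
X_s\otimes T_{t-s}\longrightarrow X_t,\qquad x\otimes w\mapsto x\cdot w
\qquad(s\leq t\text{ in }\cX).
\]
A system on $\Z$ is just a graded $T$-module.

A {\bf linear sequence} on $\cX$ is a family $(Y^s)_{s\in\cX}$ in $Gr_\Lambda$,
with $Y^s$ almost injective and cogenerated in degree $-s$, together with
arbitrary morphisms $Y^s\to Y^{s^+}$. Their compositions are written
$d^{s,t}:Y^s\to Y^t$. Morphisms of systems, or of sequences, are families of
morphisms commuting with the given maps. Both kinds of objects can be
{\bf restricted} from $\Z$ to $\cS$, by keeping the terms indexed by $\cS$ and
the products, or compositions, between them.

Consider the linear sequences with $d^{s,s+n}=0$ for all $s\in\cX$. For
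$\cX=\Z$ they are the linear $n$-complexes. For $\cX=\cS$ we renumber their
terms by $\delta_m$ and regard them as a full subcategory of $C(Gr_\Lambda)$.
With this convention, $H_m$ is restriction.

\begin{prop}\label{dictionary}
There is an equivalence $\nu$ from systems on $\cX$ to linear sequences on
$\cX$, with $\nu(X)^s=F(X_s)[s]$, which commutes with restriction. For every
system $X$ and every $s\in\cX$, the sequence $\nu(X)$ has these properties:
\begin{enumerate}
\item $d^{s,s+n}=0$ if and only if $X_s\cdot I_n^\perp=0$.
\item $\Soc(\nu(X)^{s^+})\subseteq\Img(d^{s,s^+})$ if and only if
$X_s\cdot T_{s^+-s}=X_{s^+}$.
\end{enumerate}
\end{prop}

\begin{proof}
For $s\leq t$ in $\cX$, parts 1 and 2 of Lemma \ref{cofree} show that taking
the component of degree $-t$ is a bijection
\begin{equation}\label{hom}
\Hom_{Gr_\Lambda}(F(X_s)[s],F(X_t)[t])\cong
\Hom_R(X_s\otimes I_{t-s}^\perp,X_t).
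\end{equation}
Define $d^{s,t}$ as the morphism corresponding to the product of $X$,
restricted to $X_s\otimes I_{t-s}^\perp$. Explicitly,
\begin{equation}\label{diff}
(d^{s,t}f)(a)=\sum_{p\in Q_{t-s}}f(ap)\cdot p^o .
\end{equation}
Since $p^oq^o=(qp)^o$, this formula gives $d^{t,u}d^{s,t}=d^{s,u}$. So we have
a linear sequence $\nu(X)$ whose compositions are the $d^{s,t}$, and its
formation commutes with restriction. Property 1 follows from (\ref{hom}) with
$t=s+n$.

Now take $t=s^+$. Then $I_{t-s}^\perp=T_{t-s}$, so the component of $d^{s,t}$
in degree $-t$ is the whole structure map, and its target $X_t$ is the socle of
$\nu(X)^t$. This gives property 2. Moreover, (\ref{hom}) now matches arbitrary
structure maps with arbitrary morphisms. By Lemma \ref{cofree}(3), every linear
sequence is then isomorphic to some $\nu(X)$.

Lastly, by Lemma \ref{cofree}(1), each morphism $F(X_s)[s]\to F(X'_s)[s]$ is
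$F(g_s)[s]$ for a unique $R$-linear map $g_s$. By the same lemma, a family of
such morphisms commutes with $d^{s,s^+}$ if and only if it does so in degree
$-s^+$, where the condition reads $g_{s^+}(x\cdot w)=g_s(x)\cdot w$. Hence
$\nu$ is a fully faithful functor.
\end{proof}

\section{Extension of a bound system}

We say that a system $X$ on $\cS$ is {\bf bound} if $X_s\cdot J_{t-s}=0$ for
all $s\leq t$ in $\cS$. This condition is clearly necessary for $X$ to come
from a $\Lambda^!$-module. Filling the gaps of $\cS$ freely shows that it is
sufficient.

\begin{prop}\label{extension}
For a system $X$ on $\cS$, the following are equivalent:
\begin{enumerate}
\item $X$ is bound.
\item $X$ is isomorphic to the restriction of a graded $\Lambda^!$-module.
\item $\nu(X)$ is an $H_m$-liftable complex.
\end{enumerate}
\end{prop}

\begin{proof}
By Proposition \ref{dictionary}, the linear $n$-complexes are, up to
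isomorphism, the $\nu(M)$ with $M\in Gr_{\Lambda^!}$. As $\nu$ is fully
faithful and commutes with restriction, 2 and 3 are equivalent. It is clear
that 2 implies 1.

Suppose that $X$ is bound. Define a graded $T$-module $N$ by
\[
N_i=X_s\otimes T_{i-s}\qquad(s\in\cS,\ s\leq i<s^+).
\]
The action $N_i\otimes T_1=X_s\otimes T_{i+1-s}\to N_{i+1}$ is the identity if
$i+1<s^+$, and the structure map of $X$ if $i+1=s^+$. Then $N$ restricts to $X$
and is generated by the $X_s$. Hence, for $t\in\cS$,
\[
(NJ)_t=\sum_{s\in\cS,\ s\leq t}X_s\cdot J_{t-s}=0 .
\]
So the graded $\Lambda^!$-module $N/NJ$ also restricts to $X$.
\end{proof}

\section{From graded modules to complexes}

Let $\Lambda^!_\cU=\bigoplus_{u\in\cU}\Lambda^!_u$, where homogeneous elements
multiply as in $\Lambda^!$ if the sum of their degrees is in $\cU$, and have
product zero otherwise. Put $\cS_0=m+n\Z$. The set
$(\cS:\cU)=\{g\in\Z:g+\cU=\cS\}$ is $\Z$ if $n=2$, and $\cS_0$ if $n>2$.

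For a graded $\Lambda^!_\cU$-module $X$, write
$\mu_{s,u}:X_s\otimes\Lambda^!_u\to X_{s+u}$ for the multiplication. We denote
by $\LSU$ the full subcategory of $Gr_{\Lambda^!_\cU}$ formed by the modules
generated in $(\cS:\cU)$ for which
\begin{equation}\label{kernel}
\Ker(\mu_{s,1})\Lambda^!_{n-1}\subseteq\Ker(\mu_{s,n})
\qquad\text{for all }s\in\cS_0 ,
\end{equation}
the product on the left being taken in $X_s\otimes\Lambda^!$. If $n=2$, then
$\Lambda^!_\cU=\Lambda^!$ and (\ref{kernel}) follows from associativity, so
that $\LSU=Gr_{\Lambda^!}$.

Suppose that $n>2$. Since $\Lambda^!_{kn+1}=\Lambda^!_{kn}\Lambda^!_1$, a
module $X$ is generated in $\cS_0$ exactly when it vanishes outside $\cS$ and
$\mu_{s,1}$ is surjective for all $s\in\cS_0$. For such a module, by right
exactness of $-\otimes T_{n-1}$, condition (\ref{kernel}) says that for each
$s\in\cS_0$ there is an $R$-linear map
\begin{equation}\label{xi}
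\xi_s:X_{s+1}\otimes T_{n-1}\to X_{s+n},\qquad
\xi_s(xa\otimes b)=x\,\overline{ab},
\end{equation}
where $x\in X_s$, $a\in T_1$ and $b\in T_{n-1}$. This map is unique.

\begin{prop}\label{modules}
Let $n>2$. Taking the $\mu_{s,1}$ and the $\xi_s$ as structure maps defines an
isomorphism from $\LSU$ to the category of those bound systems on $\cS$ which
satisfy $X_s\cdot T_1=X_{s+1}$ for all $s\in\cS_0$.
\end{prop}

\begin{proof}
Let $X\in\LSU$, $s\in\cS_0$ and $x\in X_s$. We use a dot for the products of
the system and juxtaposition for those of the module. We claim that
\begin{equation}\label{even}
x\cdot w=x\bar w\qquad(w\in T_r,\ s+r\in\cS).
\end{equation}
This is clear for $r=0,1$, and it is (\ref{xi}) for $r=n$. It follows in
general, since a path of length $r\in\cU$ is a product of paths of length $n$
followed by at most one arrow. For $a\in T_1$ we deduce
\begin{equation}\label{odd}
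(xa)\cdot w=x\cdot(aw)=x\,\overline{aw}\qquad(w\in T_r,\ s+1+r\in\cS).
\end{equation}
The elements $xa$ span $X_{s+1}$, so (\ref{even}) and (\ref{odd}) give all the
products of the system. Both vanish for $w\in J$, so the system is bound. If
$r\in\cU$, the last term of (\ref{odd}) is $(xa)\bar w$. Hence the module is
recovered from the system by the rule
\begin{equation}\label{rule}
y\bar w=\begin{cases}y\cdot w&\text{if }t+u\in\cS,\\
0&\text{otherwise}\end{cases}
\qquad(y\in X_t,\ w\in T_u,\ t\in\cS,\ u\in\cU).
\end{equation}

Conversely, take a system as in the statement. Rule (\ref{rule}) is well
defined because the system is bound. To check associativity, let also
$w'\in T_v$ with $v\in\cU$. Each of $t-m$, $u$, $v$ is $0$ or $1$ modulo $n$.
If at most one of these residues is $1$, then $(y\bar w)\bar w'$ and
$y(\bar w\bar w')$ both equal $y\cdot(ww')$. Otherwise both are zero. We thus
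get a graded $\Lambda^!_\cU$-module generated in $\cS_0$. For $s\in\cS_0$, the
structure map of the system at $s$ is $\mu_{s,1}$, and the one at $s+1$
satisfies (\ref{xi}). So the module lies in $\LSU$ and gives back the system.

A morphism of modules commutes with the $\mu_{s,1}$ and, by (\ref{xi}), with
the $\xi_s$. A morphism of systems is a morphism of modules by (\ref{rule}).
\end{proof}

We arrive at \cite[Theorem 4.3]{DT}.

\begin{teor}\label{main}
Let $n\geq 2$, $m\in\Z$, and let $\Lambda=KQ/I$ have relations of degree
$\geq n$. Then $\LSU$ is equivalent to the full subcategory $\YSU$ of
$C(Gr_\Lambda)$ formed by the $H_m$-liftable complexes $(Y^\cdot,d^\cdot)$ such
that, for all $j\in\Z$:
\begin{enumerate}
\item[a)] $Y^j$ is almost injective and cogenerated in degree $-\delta_m(j)$;
\item[b)] if $n>2$, then $\Soc(Y^{2j+1})\subseteq\Img(d^{2j})$.
\end{enumerate}
In addition, every graded $\Lambda^!_\cU$-module presented in $(\cS:\cU)$
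belongs to $\LSU$.
\end{teor}

\begin{proof}
By Propositions \ref{dictionary} and \ref{extension}, $\nu$ is an equivalence
from the bound systems on $\cS$ to the $H_m$-liftable complexes, all of which
satisfy a). If $n=2$, the bound systems form the category
$Gr_{\Lambda^!}=\LSU$, and both assertions follow. Let $n>2$. By Proposition
\ref{dictionary}(2), $\nu(X)$ satisfies b) exactly when $X_s\cdot T_1=X_{s+1}$
for all $s\in\cS_0$. Proposition \ref{modules} now gives the equivalence.

A module presented in $\cS_0$ has the form $P/N$, where $P$ is free on a basis
with degrees in $\cS_0$ and $N$ is generated in $\cS_0$. To see this, add a
projective complement to both terms of a presentation. The multiplication of
$\Lambda^!$ provides maps $\xi_s$ for $P$. As $N_{s+1}=N_s\Lambda^!_1$, formula
(\ref{xi}) shows that $\xi_s$ carries $N_{s+1}\otimes T_{n-1}$ into $N_{s+n}$.
So the $\xi_s$ pass to $P/N$, which therefore lies in $\LSU$.
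\end{proof}

\begin{rem}
For $n>2$, the complex attached to $X$ has terms
$F(X_{\delta_m(j)})[\delta_m(j)]$, and its differentials are obtained by
inserting $\mu_{s,1}$ and $\xi_s$ in (\ref{diff}). Our equivalence is thus the
one described in \cite[Remark 4.4]{DT}.
\end{rem}

The algebra $\Lambda$ is {\bf $n$-Koszul} if, for all $j\geq 0$, the $j$-th
term of the minimal graded projective resolution of $\Lambda_0$ is generated in
degree $\delta_0(j)$. This condition is left-right symmetric, and implies that
$I_n$ generates $I$. By \cite[Theorem 9.1]{GMMVZ} (see also
\cite[Proposition 3.1]{BM}), the Yoneda algebra
$E=\bigoplus_j\mathrm{Ext}^j_\Lambda(\Lambda_0,\Lambda_0)$ then admits an
algebra isomorphism onto $\Lambda^!_\cU$ taking $E_j$ onto
$\Lambda^!_{\delta_0(j)}$. We use it to identify the two algebras.

Put $\mathcal{L}_E=Gr_E$ if $n=2$. If $n>2$, let $\mathcal{L}_E$ be the full
subcategory of the $V\in Gr_E$ generated in even degrees such that, for all
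$k\in\Z$,
\[
\Ker(V_{2k}\otimes E_1\to V_{2k+1})\,\Lambda^!_{n-1}\subseteq
\Ker(V_{2k}\otimes E_2\to V_{2k+2}).
\]
The next result is \cite[Corollary 4.6]{DT}.

\begin{cor}\label{yoneda}
If $\Lambda$ is $n$-Koszul, then $\mathcal{L}_E$ is equivalent to $\YSU$ for
every $m\in\Z$, and every graded $E$-module presented in even degrees belongs
to $\mathcal{L}_E$.
\end{cor}

\begin{proof}
For $n=2$ we have $\mathcal{L}_E=\LSU$. Let $n>2$. The integer
$\delta_m(i)+\delta_0(j)$ lies outside $\cS$ when $i$ and $j$ are both odd, and
equals $\delta_m(i+j)$ otherwise. So the relabelling $V_i=X_{\delta_m(i)}$
identifies the graded $\Lambda^!_\cU$-modules vanishing outside $\cS$ with the
graded $E$-modules such that $V_{odd}E_{odd}=0$. Every $V$ generated in even
degrees is among these, because
$V_{odd}E_{odd}=V_{even}E_{odd}E_{odd}=0$. Generation in even degrees
corresponds to generation in $\cS_0$, and the kernel conditions coincide. Hence
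$\mathcal{L}_E\cong\LSU$. The relabelling also turns a free presentation in
even degrees into one in $\cS_0$. Both assertions now follow from Theorem
\ref{main}.
\end{proof}

This completes the proof of the duality theorem. We close with two by-products
of Proposition \ref{extension}. The first shows that liftability cannot be
omitted from Theorem \ref{main}.

\begin{ejem}
Take $n=3$, $m=0$, and let $Q^{op}$ be the quiver $0\to 1\to\cdots\to 6$. Let
$I$ be generated by all paths of length $3$ in $Q$ except the one from $5$ to
$2$. Then $I_3^\perp$ is spanned by the path from $2$ to $5$ in $Q^{op}$. Let
$X$ be the restriction to $\cS$ of $e_0T$, where $e_0$ is the idempotent of the
vertex $0$. Since $2\notin\cS$, we have $X_s\cdot I_3^\perp=0$ for all
$s\in\cS$. By Proposition \ref{dictionary}, $\nu(X)$ is a complex satisfying a)
and b). It is not $H_0$-liftable, because $X_0\cdot J_6\neq 0$.
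\end{ejem}

The second shows that liftability can be omitted from Corollary \ref{yoneda}.

\begin{prop}\label{automatic}
If $\Lambda$ is $n$-Koszul, then every complex satisfying condition a) of
Theorem \ref{main} is $H_m$-liftable.
\end{prop}

\begin{proof}
Put $W=KQ_1$ and take products in $KQ$. We first show that
\begin{equation}\label{extra}
W^rI_n\cap I_nW^r\subseteq W^iI_nW^{r-i}\qquad(0\leq i\leq r<n).
\end{equation}
For a quiver with one vertex this is \cite[Lemma 2.5]{BM}, whose argument we
follow. The second differential in the minimal resolution of the left module
$\Lambda_0$ is the natural map $\Lambda\otimes I_n\to\Lambda\otimes W$. For
$1\leq r<n$, its kernel in degree $n+r$ is $Z_r=W^rI_n\cap I_{n+r-1}W$. The
kernel is generated in degree $n+1$, so
$Z_r=W^{r-1}Z_1\subseteq W^{r-1}I_nW$. Therefore
\[
W^rI_n\cap I_nW^r\subseteq W^{r-1}I_nW\cap I_nW^r
=(W^{r-1}I_n\cap I_nW^{r-1})W,
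\]
and (\ref{extra}) follows by induction on $r$. The orthogonal of $W^iI_nW^j$ is
$T_jI_n^\perp T_i$. So the case $r=n-1$ gives
\begin{equation}\label{dualextra}
J_{2n-1}=I_n^\perp T_{n-1}+T_{n-1}I_n^\perp .
\end{equation}

By Proposition \ref{dictionary}, a complex satisfying a) is isomorphic to some
$\nu(X)$ with $X_s\cdot I_n^\perp=0$ for all $s\in\cS$. We must show that $X$
is bound, that is, $X_s\cdot(T_iI_n^\perp T_j)=0$ whenever $s$ and $t=s+i+n+j$
lie in $\cS$. This is clear if $s+i\in\cS$. Otherwise $s+i$ lies strictly
between consecutive elements $c$ and $c+n-1$ of $\cS$. Then $s\leq c$ and
$c+2n-1\leq t$, and
\[
T_iI_n^\perp T_j\subseteq T_{c-s}\,J_{2n-1}\,T_{t-c-2n+1}.
\]
As $c+n-1$, $c+n$ and $c+2n-1$ belong to $\cS$, equality (\ref{dualextra})
yields
\[
X_c\cdot J_{2n-1}=(X_c\cdot I_n^\perp)\cdot T_{n-1}
+(X_c\cdot T_{n-1})\cdot I_n^\perp=0 .\qedhere
\]
\end{proof}

\begin{rem}\label{question}
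Let $\Lambda$ be $n$-Koszul. A locally finite graded module is called
$n$-coKoszul in \cite{DT} when its minimal almost injective resolution
satisfies a) with $m=0$. It is asked in \cite[Question and Remark 4.8]{DT} for
which of these modules the resolution is $H_0$-liftable. By Proposition
\ref{automatic}, this holds for all of them. Herscovich's work \cite{H} on the
$A_\infty$-structures attached to generalized Koszul modules is closely
related, and we claim no priority for this special case.
\end{rem}

\begin{thebibliography}{99}

\bibitem{BGS} {\sc BEILINSON, A.; GINZBURG, V.; SOERGEL, W.}: Koszul duality
patterns in representation theory. J. Amer. Math. Soc. {\bf 9}(2) (1996),
473--527

\bibitem{B} {\sc BERGER, R.}: Koszulity for nonquadratic algebras. J. Algebra
{\bf 239} (2001), 705--734

\bibitem{BDVW} {\sc BERGER, R.; DUBOIS-VIOLETTE, M.; WAMBST, M.}: Homogeneous
algebras. J. Algebra {\bf 261} (2003), 172--185

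\bibitem{BM} {\sc BERGER, R.; MARCONNET, N.}: Koszul and Gorenstein properties
for homogeneous algebras. arXiv:math/0310070

\bibitem{GMMVZ} {\sc GREEN, E.L.; MARCOS, E.N.; MART\'INEZ VILLA, R.;
ZHANG, P.}: D-Koszul algebras. J. Pure Appl. Algebra {\bf 193} (2004), 141--162

\bibitem{H} {\sc HERSCOVICH, E.}: Applications of one-point extensions to
compute the $A_\infty$-(co)module structure of several Ext (resp., Tor) groups.
J. Pure Appl. Algebra {\bf 223} (2019)

\bibitem{MVS} {\sc MART\'INEZ VILLA, R.; SAOR\'IN, M.}: Koszul equivalences and
dualities. Pacific J. Math. {\bf 214}(2) (2004), 359--378

\bibitem{MVS2} {\sc MART\'INEZ VILLA, R.; SAOR\'IN, M.}: Killing of supports on
graded algebras. arXiv:math/0505076

\bibitem{DT} {\sc MART\'INEZ VILLA, R.; SAOR\'IN, M.}: A duality theorem for
generalized Koszul algebras. arXiv:math/0511157

\end{thebibliography}
\end{document}
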